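\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb,latexsym}

\theoremstyle{plain}
\theoremheaderfont{\normalfont\bfseries}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\upshape}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\nopagebreak\par\hspace*{\fill}$\square$\par\vskip2mm}
\newcommand{\ql}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\def\size{\operatorname{size}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\Ann{\operatorname{Ann}}

\title{From local sizes to the size of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
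Hochster and Jiang have asked if the size of an ideal is preserved by
localization at some maximal ideal. We show that it is, in every noetherian
ring of positive characteristic. There the size is also upper semicontinuous,
and for excellent rings it can be computed in complete local domains.
The reason is that a single Frobenius power can certify a bound on the size.
In characteristic zero our answer is only partial.
\end{abstract}

\section{The formula}
Let $I$ be an ideal in a commutative noetherian ring $R$.
Its size is a real number that records how fast $R/I^t$ gets complicated as
$t$ grows. In \cite[Question 4.1(2)]{HJ} Hochster and Jiang ask whether some
localization at a maximal ideal has the same size. That is, they ask whether
\begin{equation}\label{formula}
\size(I)=\max_{\m}\,\size(IR_\m),
\end{equation}
where it is part of the question that the maximum exists.

We prove (\ref{formula}) whenever $R$ has positive characteristic
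(theorem~\ref{main}). The ring need not be excellent, $F$-finite or of finite
dimension. In characteristic zero we fall short. We get (\ref{formula}) for
graded rings and when $\dim R/I\leq1$, among other cases, but
\emph{the general case in characteristic zero is left open.}

\section{The ingredients of the formula}
Rings will be commutative and noetherian, except for one absolute integral
closure and its localizations in section~\ref{covers}.
Modules will be finitely generated.

\subsection{Quasilength}
Suppose some power of $I$ kills the module $M$. By an \emph{$I$-chain} in $M$ we
mean a sequence of generators $x_1,\ldots,x_m$ of $M$ with
$$Ix_j\subseteq Rx_1+\cdots+Rx_{j-1}\qquad(1\leq j\leq m).$$
To give an $I$-chain is to filter $M$ with cyclic factors that are killed by $I$.
The least possible $m$ is the \emph{quasilength} $\ql_I(M)$ of
Hochster and Huneke \cite{HH}. The following rules go back to them.

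\begin{itemize}
\item[L1] If $0\to M'\to M\to M''\to0$ is exact, then
$\ql_I(M'')\leq\ql_I(M)\leq\ql_I(M')+\ql_I(M'')$.
\item[L2] For a ring map $R\to S$ one has
$\ql_{IS}(M\otimes_RS)\leq\ql_I(M)$.
\item[L3] If $J$ contains a power of $I$, and a power of $J$ kills $M$, then
$\ql_I(M)\leq\ql_I(R/J)\,\ql_J(M)$.
\item[L4] If the $R$-algebra $S$ has $n$ generators as an $R$-module, and $N$ is
an $S$-module killed by a power of $I$, then $\ql_I(N)\leq n\,\ql_{IS}(N)$.
\end{itemize}

For L1 and L2 one takes images of chains, or splices two filtrations.
For L3 and L4 one applies L1 to a filtration. In L3 its factors are quotients of
$R/J$. In L4 they are killed by $I$ and have $n$ generators over $R$.
When $M$ is localized we shorten $\ql_{IR_\p}(M_\p)$ to $\ql(M_\p)$, and so on.

\subsection{Size}
Put $\lambda_I(t)=\ql_I(R/I^t)$. By L1 this is nondecreasing in $t$.
The \emph{size} of \cite{HJ} is
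$$\size(I)=\inf\{\,s\geq0 : \lambda_I(t)=O(t^s)\,\}.$$
We insist on $s\geq0$, so that the unit ideal has size zero.
Here are the known properties that we use.

\begin{itemize}
\item[S1] Ideals with the same radical have the same size.
\item[S2] An ideal with $n$ generators has size at most $n$.
\item[S3] For a ring map $R\to S$ one has $\size(IS)\leq\size(I)$.
\item[S4] If $(R,\m)$ is local and $I$ is $\m$-primary, then $\size(I)=\dim R$.
\end{itemize}

Let us recall why they hold. If $I^a\subseteq J$ and $J^a\subseteq I$, then L1 and
L3 give $\lambda_I(t)\leq\ql_I(R/J)\lambda_J(at)$, whence S1.
The monomials of degree less than $t$ in the generators, listed by decreasing
degree, form a chain in $R/I^t$, whence S2. Property S3 follows from L2.
In S4 the upper bound comes from S1, S2 and a system of parameters. The lower bound
comes from the inequality $\ell(R/I^t)\leq\ell(R/I)\lambda_I(t)$ between lengths.

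Thus size is bounded below by the height of every minimal prime of $I$, and above
by the number of equations needed to cut out $V(I)$.
One may view it as an asymptotic version of that number.

\subsection{One has to choose the maximal ideal}
It is also asked in \cite{HJ} whether every maximal ideal will do.
That fails, even for a prime $I$ and maximal ideals containing it.
Take $R=k[x,y,u,v]/(xu-yv)$ with $k$ a field, and $I=(x,y)$.
The local ring at the origin maps onto $k[x,y]_{(x,y)}$, so by S2, S3, S4 the size
is two there. At any other maximal ideal containing $I$, one of $u$, $v$ is a unit.
Then $I$ is principal of height one, and its size is one.

\section{Clearing denominators}
The submodules that one gets from chains over a localization can be patched
with a partition of unity. In this section $M$ is killed by a power of $I$.

\begin{lemma}\label{clear}
Let $W\subseteq R$ be multiplicatively closed and let $\ql(M_W)\leq m$.
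Then there are $w\in W$ and a submodule $N$ of $M$ with $wM\subseteq N$ and
$\ql_I(N)\leq m$.
\end{lemma}
\paragraph{Proof}
Multiplying the terms of a chain by units does no harm, so $M_W$ has a chain
$x_1/1,\ldots,x_m/1$ with $x_j\in M$. As $I$ is finitely generated, there is
$v\in W$ such that in $M$ we have $vIx_j\subseteq\sum_{i<j}Rx_i$ for all $j$.
Put $y_j=v^jx_j$. Then
$$Iy_j\subseteq\sum_{i<j}Rv^{j-1}x_i\subseteq\sum_{i<j}Ry_i.$$
So the $y_j$ form an $I$-chain in the submodule $N$ that they generate.
Since $(M/N)_W=0$, some $w\in W$ kills $M/N$.\qed

\begin{lemma}\label{spread}
For each prime $\p$ there is $a\notin\p$ with $\ql(M_a)=\ql(M_\p)$.
\end{lemma}
\paragraph{Proof}
Take $W=R\setminus\p$ and $m=\ql(M_\p)$ in lemma~\ref{clear}, and put $a=w$.
Then $M_a=N_a$. Now L2 gives both inequalities.\qed

\begin{lemma}\label{zariski}
If $a_1,\ldots,a_k$ generate the unit ideal, then
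$\ql_I(M)\leq\sum_i\ql(M_{a_i})$. Consequently
$\size(I)=\max_i\size(IR_{a_i})$.
\end{lemma}
\paragraph{Proof}
Lemma~\ref{clear} gives submodules $N_i\supseteq a_i^{e_i}M$ with
$\ql_I(N_i)\leq\ql(M_{a_i})$. The $a_i^{e_i}$ still generate the unit ideal, so
$M$ is a quotient of $\bigoplus N_i$. Apply L1.
For the second claim take $M=R/I^t$ and use S3.\qed

\

The number of open sets can be traded for the dimension. The induction is the one
that Forster \cite{Forster} and Swan \cite{Swan} used to count generators.

\begin{lemma}\label{forster}
If $\Supp M$ has dimension at most $d$, then
$$\ql_I(M)\leq(d+1)\max_\m\ql(M_\m).$$
\end{lemma}
\paragraph{Proof}
We may assume $M\neq0$. Call the maximum $m$.
Let $\p_1,\ldots,\p_k$ be the minimal primes of $\Supp M$ and let $W$ be the
complement of their union. The ring $(R/\Ann M)_W$ is artinian. It is the product of
its localizations at the $\p_i$, and $M_W=\prod M_{\p_i}$.
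By L2 each $M_{\p_i}$ has a chain of length $m$, after padding with zeros.
Adding these chains term by term gives a chain in $M_W$, because the idempotents are
available. Take $N$ as in lemma~\ref{clear}. No $\p_i$ lies in the support of $M/N$.
So $M/N$ is zero if $d=0$, and in general its support has dimension at most $d-1$.
Its localizations have quasilength at most $m$. Finish with L1 and induction.\qed

\begin{remark}\label{trouble}
These lemmas do not yet give (\ref{formula}). If one applies lemma~\ref{spread} to
$R/I^t$, then the neighbourhood depends on $t$. If one applies
lemma~\ref{forster}, then one needs that the constants in the estimates
$\lambda_{IR_\m}(t)=O(t^s)$ do not depend on $\m$.
What we want is a bound on size that involves just one $t$.
\end{remark}

\section{Finite covers and flat covers}\label{covers}
This section still works in any characteristic. Both of its arguments are
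adaptations of standard ones. The first is a d\'evissage.

\begin{proposition}\label{finite}
Let $S$ be a module-finite $R$-algebra with $\Spec S\to\Spec R$ surjective.
Then $\size(IS)=\size(I)$. In particular $\size(I)$ is the maximum of the
$\size(I(R/\p))$ over the minimal primes $\p$ of $R$.
\end{proposition}
\paragraph{Proof}
Fix $s>\size(IS)$. Call an $R$-module $N$ \emph{small} if
$\ql_I(N/I^tN)=O(t^s)$. The functor $N\mapsto N/I^tN$ is right exact.
So by L1 a quotient of a small module is small, and so is an extension of
small modules. By L4 the $R$-module $S$ is small.

We claim that $R/\p$ is small for every prime $\p$. If not, take a maximal
counterexample $\p$. As $\p$ lies in the support of $S$, the module $S/\p S$ has
positive rank over the domain $R/\p$. So there is a nonzero $R$-linear map
$S\to R/\p$. Its image is small. Its cokernel has a finite filtration with
factors $R/\q$, where the $\q$ are primes strictly containing $\p$. So the cokernel
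is small too. Then $R/\p$ is small, which proves the claim.

A prime filtration of $R$ now shows that $R$ is small. Hence $\size(I)\leq s$.
Together with S3 this gives the equality. For the last statement take
$S=\prod R/\p$ and apply lemma~\ref{zariski} to its idempotents.\qed

\

Next we use that a flat cover acquires sections, Zariski locally, after a finite
cover. We need two results from \cite{EGA}. By \cite[17.16.2]{EGA}, a faithfully
flat finitely presented $V$-algebra maps to one that is moreover quasi-finite.
By \cite[18.5.11]{EGA}, if $V$ is local henselian, then the localization of a
quasi-finite $V$-algebra of finite type at a prime over the maximal ideal is
finite over $V$.

\begin{proposition}\label{flat}
If $S$ is a faithfully flat $R$-algebra of finite type, then $\size(IS)=\size(I)$.
\end{proposition}
\paragraph{Proof}
By S3 and proposition~\ref{finite} we may assume that $R$ is a domain.
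Let $K$ be an algebraic closure of its fraction field and let $R^+$ be the
integral closure of $R$ in $K$. Take a prime $\q$ of $R^+$ and put $V=R^+_\q$.
This is a local domain that is integrally closed in $K$. Monic polynomials over $V$
split into linear factors, so $V$ is henselian.

By the two quoted results, $S\otimes_RV$ maps to a nonzero finite flat
$V$-algebra $T$. The algebra $T\otimes_VK$ is nonzero and finite over $K$, so it maps
to $K$. The image of $T$ is integral over $V$, hence equals $V$.
We have found an $R$-algebra map $S\to V$. As $S$ is of finite type, it lands in
$R^+[1/b]$ for some $b\in R^+\setminus\q$.

Let $\q$ vary. Finitely many of these elements, say $b_1,\ldots,b_k$, generate the unit
ideal of $R^+$. Choose a module-finite $R$-subalgebra $R'$ of $R^+$ so large that
the $b_i$ lie in $R'$, that they generate its unit ideal, and that the $i$th map
lands in $R'_{b_i}$. Then proposition~\ref{finite}, lemma~\ref{zariski} and S3 give
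$$\size(I)=\size(IR')=\max_i\size(IR'_{b_i})\leq\size(IS)\leq\size(I).$$
\qed

\section{A single Frobenius power}
For the moment let $R$ have prime characteristic $p$. The letter $q$ stands for one
of $p,p^2,\ldots$, and $I^{[q]}$ is generated by the $q$th powers of the elements of $I$.
Put
$$\mu_I(q)=\ql_I(R/I^{[q]}).$$
Hochster and Huneke \cite{HH} transported filtrations along Frobenius to show that
in characteristic $p$ the content of local cohomology is zero or one.
The next lemma is that device.

\begin{lemma}\label{submult}
One has $\mu_I(qq')\leq\mu_I(q)\mu_I(q')$.
\end{lemma}
\paragraph{Proof}
Apply L2 to the ring map $r\mapsto r^q$ and the module $R/I^{[q']}$. It gives
$\ql_{I^{[q]}}(R/I^{[qq']})\leq\mu_I(q')$. Then apply L3 with $J=I^{[q]}$.\qed

\begin{proposition}\label{single}
Let $R$ have prime characteristic and let $I\neq R$. Then
$$\size(I)=\inf_q\frac{\log\mu_I(q)}{\log q}
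=\lim_{t\to\infty}\frac{\log\lambda_I(t)}{\log t}.$$
\end{proposition}
\paragraph{Proof}
Call the infimum $\alpha$. Fix $q$ and write $\mu_I(q)=q^\beta$. Note that
$\beta\geq0$. Given $t\geq2$, take $k$ with $q^{k-1}<t\leq q^k$. Then
$I^{[q^k]}\subseteq I^t$, so L1 and lemma~\ref{submult} give
$$\lambda_I(t)\leq\mu_I(q^k)\leq q^{k\beta}\leq q^\beta t^\beta.$$
Here $\beta$ can be taken as close to $\alpha$ as we like.

For a lower bound let $I$ have $n\geq1$ generators, so that
$I^{nq}\subseteq I^{[q]}$. Given $t\geq np$, take the largest $q$ with $nq\leq t$. Then
$$\lambda_I(t)\geq\mu_I(q)\geq q^\alpha\geq(t/np)^\alpha.$$
The two estimates together prove both equalities.\qed

\begin{remark}
The proof shows that $\lambda_I(t)\geq c\,t^{\size(I)}$ for some $c>0$ and all $t\geq1$.
So in prime characteristic the quasilength never dips below its asymptotic rate by
more than a constant factor.
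\end{remark}

It matters that the first expression is an infimum. It says that $\size(I)<s$
holds exactly when $\mu_I(q)<q^s$ for \emph{some} $q$. This is a finite condition,
and it spreads out.

\begin{lemma}\label{open}
Let $R$ have positive characteristic and let $\size(IR_\p)<s$.
Then there is $a\notin\p$ with $\size(IR_a)<s$.
\end{lemma}
\paragraph{Proof}
If $I\not\subseteq\p$, take $a\in I\setminus\p$. So assume $I\subseteq\p$.
First let the characteristic be prime. By proposition~\ref{single} there is a $q$ with
$\mu_{IR_\p}(q)<q^s$. Apply lemma~\ref{spread} to the one module $R/I^{[q]}$.
We get $a\notin\p$ with $\mu_{IR_a}(q)<q^s$.
Now use proposition~\ref{single} again, this time over $R_a$.

In general let $\p_1,\ldots,\p_k$ be the minimal primes of $R$. Each $R/\p_i$ has
prime characteristic. If $\p_i\subseteq\p$, then S3 and the first case give
$a_i\notin\p$ with $\size(I(R/\p_i)_{a_i})<s$.
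If $\p_i\not\subseteq\p$, take $a_i\in\p_i\setminus\p$.
By S3 and proposition~\ref{finite}, the product $a$ of the $a_i$ does the job.\qed

\

This removes the difficulty of remark~\ref{trouble}.

\begin{theorem}\label{main}
Let $I$ be an ideal in a noetherian ring $R$ of positive characteristic.
The function $\p\mapsto\size(IR_\p)$ is upper semicontinuous on $\Spec R$, and there is
a maximal ideal $\m$ with $\size(IR_\m)=\size(I)$.
\end{theorem}
\paragraph{Proof}
By lemma~\ref{open} and S3, the set of $\p$ with $\size(IR_\p)<s$ is open.
Now take $s=\size(I)$. By S3 we have $\size(IR_\m)\leq s$ for all maximal $\m$.
Suppose the inequality is always strict. Then lemma~\ref{open} provides
$a_1,\ldots,a_k$ that generate the unit ideal and have $\size(IR_{a_i})<s$.
By lemma~\ref{zariski} we get $\size(I)<s$, which is absurd.\qed

\

A finite condition also passes through filtered colimits.
Recall that a ring map is called regular if it is flat with geometrically regular
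fibres. Popescu's theorem \cite{Popescu} says that a regular map of noetherian rings
is a filtered colimit of smooth algebras.

\begin{theorem}\label{regular}
Let $R\to S$ be a regular and faithfully flat map of noetherian rings of positive
characteristic. Then $\size(IS)=\size(I)$.
\end{theorem}
\paragraph{Proof}
The hypotheses survive base change to $R/\p$. So by S3 and
proposition~\ref{finite} we may assume that the characteristic is prime.
We may also assume $I\neq R$, and then $IS\neq S$.
Let $s>\size(IS)$ and choose $q$ with $m=\mu_{IS}(q)<q^s$.

Say $I=(f_1,\ldots,f_n)$. An $IS$-chain of length $m$ in $S/I^{[q]}S$ amounts to a
solution in $S$ of the finite system
$$f_ix_j=\sum_{l<j}c_{ijl}x_l+\sum_hd_{ijh}f_h^q,\qquad
1=\sum_je_jx_j+\sum_hg_hf_h^q,$$
in the unknowns $x_j$, $c_{ijl}$, $d_{ijh}$, $e_j$, $g_h$.
By Popescu's theorem there is a solution in a smooth $R$-algebra $S'$ that maps to $S$.
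The map $\Spec S'\to\Spec R$ is surjective, because $\Spec S\to\Spec R$ factors through
it. So $S'$ is faithfully flat and of finite type. We have $\mu_{IS'}(q)\leq m$.
Propositions~\ref{flat} and~\ref{single} give $\size(I)=\size(IS')<s$.
The opposite inequality is S3.\qed

\begin{corollary}
Let $R$ be an excellent ring of positive characteristic. Then
$$\size(I)=\max_{\m,\,\q}\ \size\bigl(I(\widehat{R_\m}/\q)\bigr),$$
where $\m$ runs over the maximal ideals of $R$ and $\q$ over the minimal primes of the
completion $\widehat{R_\m}$.
\end{corollary}
\paragraph{Proof}
The maps $R_\m\to\widehat{R_\m}$ are regular and faithfully flat.
Combine theorems~\ref{main} and~\ref{regular} with proposition~\ref{finite}.\qed

\section{Characteristic zero}
We know no substitute for lemma~\ref{submult} in characteristic zero.
Instead we give two situations where lemma~\ref{forster} suffices, because finitely
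many functions dominate all the $\lambda_{IR_\m}$.
Neither argument puts a condition on the characteristic.

\begin{proposition}
Let $R=\bigoplus_{i\geq0}R_i$ be a graded noetherian ring with $R_0$ an infinite field.
Let $\m$ be the irrelevant ideal and let $I\subseteq\m$ be homogeneous. Then
$$\lambda_{IR_\m}(t)\leq\lambda_I(t)\leq(\dim R/I+1)\,\lambda_{IR_\m}(t).$$
In particular $\size(I)=\size(IR_\m)$.
\end{proposition}
\paragraph{Proof}
The first inequality is L2. Fix $t$. Lemma~\ref{spread} gives $a\notin\m$ with
$\lambda_{IR_a}(t)=\lambda_{IR_\m}(t)$. Write $a=\sum a_i$ with $a_i\in R_i$.
For a nonzero $c\in R_0$ let $\theta_c$ be the automorphism of $R$ that multiplies
$R_i$ by $c^i$. It preserves $I$.

Let $\n$ be any maximal ideal. Modulo $\n$, the element $\theta_c(a)=\sum c^ia_i$ is a
polynomial in $c$ whose constant term $a_0$ is nonzero. So we may choose $c$ with
$\theta_c(a)\notin\n$. Then
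$$\lambda_{IR_\n}(t)\leq\lambda_{IR_{\theta_c(a)}}(t)=\lambda_{IR_a}(t)
=\lambda_{IR_\m}(t).$$
Now apply lemma~\ref{forster}.\qed

\begin{proposition}\label{isolated}
Let $R/I$ have finite dimension. Suppose there are an integer $n$ and a maximal ideal
$\m_0$ with $\size(IR_{\m_0})\geq n$, such that for all but finitely many maximal ideals
$\m\supseteq I$ the ideal $IR_\m$ has the same radical as an ideal with $n$ generators.
Then \textup{(\ref{formula})} holds. This applies to every proper ideal with
$\dim R/I\leq1$.
\end{proposition}
\paragraph{Proof}
Let $\m_1,\ldots,\m_k$ be the exceptions, and let $s$ be the largest of the
$\size(IR_{\m_i})$ with $0\leq i\leq k$. Thus $s\geq n$.
An equality of radicals at $\m$ persists over some $R_a$ with $a\notin\m$, and then
$\size(IR_a)\leq n$ by S1 and S2. As $\Spec R$ is a noetherian space, finitely many such
$a$ serve all the unexceptional $\m\supseteq I$.
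So each $\lambda_{IR_\m}$ is bounded by one of finitely many functions, namely the
$\lambda_{IR_a}$ and the $\lambda_{IR_{\m_i}}$. These are all $O(t^{s+\epsilon})$ for
every $\epsilon>0$. Lemma~\ref{forster} gives $\size(I)\leq s$, and S3 gives equality.

Now let $\dim R/I\leq1$. Take for $n$ the largest height of a minimal prime of $I$,
and for $\m_0$ a maximal ideal containing a minimal prime of that height.
By S3 and S4 we have $\size(IR_{\m_0})\geq n$.
A system of parameters at a minimal prime $\p$ of $I$ generates $I$ up to radical on a
neighbourhood of $\p$. What remains of $V(I)$ outside these neighbourhoods is closed and
contains no minimal prime of $I$. So it is a finite set of maximal ideals.\qed

\begin{remark}
The proof of theorem~\ref{main} uses the characteristic only through
lemma~\ref{open}. So (\ref{formula}) would follow for all noetherian rings if that
lemma held in characteristic zero. We have neither a proof of this nor a counterexample.
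\end{remark}

\end{document}
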